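\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Rp}{\R_{+}}
\newcommand{\Rpoly}{\R_{P}}
\newcommand{\PTIME}{\mathrm{P}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rnd}{\operatorname{rnd}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\probe}{\mathrm{probe}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1:}}
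\newcommand{\gloss}[1]{\hfill$\blacktriangleright$ #1}

\title{One Multiplier Suffices: Polynomial Time from a Linear\\ Differential System and a Single Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bournez, Gra\c{c}a and Pouly proved that $\PTIME$ is the class of languages recognized by polynomial differential equations along curves of polynomial length. We determine how much nonlinearity this takes.

\medskip\noindent\textbf{Implicit complexity.}
The characterization remains true for the equations $y'=My+(\gamma\cdot y)^2\beta$, which are linear except for the square of one linear form. A single such equation, with rational $M,\beta,\gamma$, serves for all languages, and the solutions used are bounded. The initial condition is affine in the input. It is rational apart from finitely many polynomial time computable constants, which do not depend on the language.

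\medskip\noindent\textbf{Analog computers.}
A General Purpose Analog Computer with one multiplier therefore simulates every Turing machine with polynomial slowdown. This is optimal: without a multiplier it cannot even recognize all regular languages.
\end{abstract}

\section{Introduction}

The question studied here can be asked about complexity classes or about analog circuits.

\head{Implicit Complexity}
Bournez, Gra\c{c}a and Pouly \cite{BGP16,BGP17} gave a definition of $\PTIME$ that mentions no machine. A word is placed in the initial condition of an equation $y'=p(y)$, where $p$ is a vector of polynomials, and the solution must give its verdict after travelling a polynomial distance. Their theorem puts no restriction on $p$. Since linear equations are too weak, it is natural to ask how far from linear $p$ has to be.

The degree is not a good measure of this, because extra variables always bring it down to two \cite{CPSW05}. That transformation does not remove the products, however. We count the products, and we show that one is enough.

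\head{Analog Computers}
Polynomial differential equations describe Shannon's General Purpose Analog Computer (GPAC) \cite{Sha41,GC03}. Adders, constant gains and integrators with respect to time make up the linear part of such a circuit. All the nonlinearity comes from the multipliers that combine two variable signals. A circuit with one multiplier is a linear system with one nonlinear element in feedback, known in control theory as a Lur'e system.

A digital computer can reuse one multiplier as often as it likes. An analog circuit can try to do the same by multiplexing, but its linear part cannot separate the channels exactly, so some cross-talk remains. Cross-talk of any fixed size threatens to ruin the computation, since a bounded system stores its tape in exponentially small digits. We overcome this by arranging that, along the solutions we use, the effect of the cross-talk decreases exponentially as the computation proceeds.

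\medskip
Section~\ref{sec:results} states the results, and Section~\ref{sec:discussion} describes their consequences, their limits and earlier work. Section~\ref{sec:overview} divides the proof into steps, which are carried out in full in the appendices.

\section{Our Results}\label{sec:results}

We write $\norm{\cdot}$ for the maximum norm, $\len_y(0,t)=\int_0^t\norm{y'}$ for the length of a curve, and $\Rpoly$ for the field of polynomial time computable reals. Fix $k\ge4$ and the alphabet $\Gamma=\{1,\dots,k-2\}$. A word $w\in\Gamma^*$ is encoded by
\[
\psi(w)=(0.w,\,|w|),\qquad 0.w=\sum_{i=1}^{|w|}w_ik^{-i}.
\]

\begin{remark}[Coefficients and encoding]
Among the coefficient fields allowed in \cite{BGP16} we take $\Rpoly$. We number the letters from $1$, as is done in the proofs of that paper. Its Section~2 also allows a digit $0$. We exclude this digit, because our initial conditions use only $0.w$.
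\end{remark}

The terms in the first theorem are explained in Definitions~\ref{def:mult} and~\ref{def:rec}.

\begin{theorem}[A characterization of $\PTIME$ with one multiplier]\label{th:main}
A language is in $\PTIME$ if and only if it is analog-recognizable with one multiplier. Some regular language is not analog-recognizable with zero multipliers.
\end{theorem}

The difficult direction follows from a stronger statement.

\begin{theorem}[One equation for all machines]\label{th:universal}
There are a dimension $d$, a matrix $M\in\Q^{d\times d}$, vectors $\beta,\gamma\in\Q^d$ and $y^*\in\Rpoly^d$, and a constant $C$ with the following property. For every Turing machine $\mathcal M$ with input alphabet $\Gamma$ there are $u,v\in\Q^d$, computable from $\mathcal M$, and a polynomial $\Omega$ such that, for every $w\in\Gamma^*$, the solution of
\begin{equation}\label{eq:main}
y(0)=y^*+u+(0.w)\,v,\qquad y'=My+(\gamma\cdot y)^2\beta
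\end{equation}
exists on $\Rp$ and satisfies:
\begin{itemize}
\item $\norm{y(t)}\le C$ and $t\le\len_y(0,t)\le Ct$ for all $t$;
\item if $|y_1(t)|\ge1$, then $|y_1(t')|\ge1$ for all $t'\ge t$;
\item if $\mathcal M$ accepts (resp.\ rejects) $w$ in $T$ steps, then $y_1(t)\ge1$ (resp.\ $\le-1$) for all $t\ge\Omega(|w|+T)$;
\item if $\mathcal M$ does not halt on $w$, then $|y_1(t)|<1$ for all $t$.
\end{itemize}
\end{theorem}

\begin{definition}[Multipliers]\label{def:mult}
A vector of polynomials \emph{needs at most $\nu$ multipliers} if it can be computed from the variables and constants by additions, multiplications by constants, and at most $\nu$ other multiplications.
\end{definition}

Thus zero multipliers give the affine maps, and the right-hand side of \eqref{eq:main} needs one.

\begin{definition}[Analog recognizability, after \cite{BGP16}]\label{def:rec}
A language $\mathcal L\subseteq\Gamma^*$ is \emph{analog-recognizable} if there are vectors of polynomials $p,q$ over $\Rpoly$ and a polynomial $\Omega$ such that, for every word $w$, the solution of $y(0)=q(\psi(w))$, $y'=p(y)$ exists on $\Rp$ and satisfies:
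\begin{itemize}
\item once $|y_1|\ge1$, this remains true;\gloss{the verdict is final}
\item if $\len_y(0,t)\ge\Omega(|w|)$, then $y_1(t)\ge1$ when $w\in\mathcal L$ and $y_1(t)\le-1$ otherwise;
\item $\len_y(0,t)\ge t$ for all $t$.\gloss{the curve does not stall}
\end{itemize}
It is analog-recognizable \emph{with $\nu$ multipliers} if, in addition, $q$ is any vector of polynomials and $p$ needs at most $\nu$ multipliers.
\end{definition}

In Theorem~\ref{th:universal} the map $q$ is affine, so no multiplication is hidden in the initial condition. The vector $y^*$ is the same for all machines, so it carries no information about the language.

\section{Discussion}\label{sec:discussion}

\head{Extensions}
Theorem~\ref{th:universal} applies to every time bound. For instance, the languages decided by \eqref{eq:main} within length $2^{\mathrm{poly}(|w|)}$, as $u$ and $v$ vary, are exactly those of EXPTIME; the converse inclusion is Theorem~\ref{th:solve} below. It is also undecidable, given a rational vector $u$, whether the solution of this one equation starting at $y^*+u$ ever reaches $y_1\ge1$.

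\head{What is not proved}
The journal version \cite{BGP17} shows that, when $p$ is unrestricted, both $p$ and $q$ can be taken rational. Our $p$ is rational, but $y^*$ is obtained by solving transcendental equations, and we only show that it is polynomial time computable. We do not know whether one multiplier suffices when $q$ must be rational as well. We also leave open how many multipliers are needed in the companion theorem of \cite{BGP16} on real functions. The dimension $d$ is large, and we make no attempt to estimate it.

\head{Related work}
Turing machines were simulated by polynomial equations in \cite{GCB08}, and with polynomial length in \cite{BGP16,BGP17}. Later work imposes other constraints. Cardona, Miranda and Peralta-Salas \cite{CMP21} obtain a universal polynomial field on a sphere. Chen and Huang \cite{CH26} make the variables bounded at polynomial cost, and Cotler and Rubinfien \cite{CR26} give a universal reaction--diffusion system with bounded concentrations. Bournez \cite{Bou26} constructs polynomial fields whose flow and Euler discretizations decide the same language. Gra\c{c}a and Zhong \cite{GZ21} minimize the dimension for analytic equations. Any such polynomial construction, applied to a universal machine, uses some fixed number of multipliers. We know of no earlier result that makes this number small.

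Several ingredients of our proof come from elsewhere. Approximating diffeomorphisms through Lie brackets is a standard method of geometric control \cite{AS20}. Duan and Cai \cite{DC23} show that the affine fields and one nonlinear field are enough for this. In our setting the controls act through a single channel, and the nonlinear term cannot be switched off. That rescaled return maps near a degenerate homoclinic tangency approach polynomial maps is due to Gonchenko, Turaev and Shilnikov \cite{GTS07}; see \cite{Tur15} for universal dynamics and \cite{Min24,MT26} for tangencies of higher corank. We use this phenomenon along a single orbit whose returns become ever more accurate. Lemma~\ref{lem:sternberg} is a quantitative form of Sternberg's theorem \cite{Ste58}. The encoding of stacks follows Siegelmann and Sontag \cite{SS95}, and iteration in two alternating phases follows Branicky \cite{Bra95}.

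\section{Overview of the proof}\label{sec:overview}

We use the following special case of the algorithm of Pouly and Gra\c{c}a.

\begin{theorem}[Solving polynomial equations \cite{PG16}]\label{th:solve}
Fix a vector $p$ of polynomials over $\Rpoly$ and a bounded set. If a solution of $y'=p(y)$ stays in this set on $[0,t]$, then $y(t)$ can be computed with error $2^{-n}$ in time polynomial in $n$ and $t$, given access to approximations of $y(0)$ and $t$.
\end{theorem}

\subsection{What a multiplier cannot do, and why one is needed}

Every analog-recognizable language is in $\PTIME$, whatever the number of multipliers \cite[Theorem on $\PTIME$, Section~4.1]{BGP16}. Conversely, Theorem~\ref{th:universal} shows that every language in $\PTIME$ is analog-recognizable with one multiplier, since $t\ge\len_y(0,t)/C$.

Now let $p$ be affine. For fixed $|w|=n$ and $t=\Omega(n)$, the value $y_1(t)$ is a polynomial in $0.w$ of degree at most $\deg q$. Its sign is the verdict, because $\len_y(0,t)\ge t$. For the language of words ending in the letter $1$, this polynomial would change sign at least $2^{n-1}$ times, which is impossible for large $n$. Theorem~\ref{th:main} is thus reduced to Theorem~\ref{th:universal}.

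\subsection{Polynomial time with one multiplier}

\head{A polynomial map that tolerates vanishing errors}
A \emph{register program} has states $Q=\{1,\dots,|Q|\}$, a read-only real input $\xi$, and a vector $\rho$ of real registers, one of which is called $\rho_\out$. Each state $q$ has a rational affine map $A_q(\xi,\rho)$, a tested register, and two successors $q^+,q^-$. A \emph{noisy run from round $N$} is a sequence $(q_\tau,\xi_\tau,\rho_\tau)_{\tau\ge N}$ such that
\[
\norm{\rho_{\tau+1}-A_{q_\tau}(\xi_\tau,\rho_\tau)}\le16^{-\tau}
\]
and $q_{\tau+1}=q_\tau^\pm$ according to the sign of the tested register of $\rho_\tau$. Round $\tau$ is \emph{safe} if $\rho_\tau$ and $A_{q_\tau}(\xi_\tau,\rho_\tau)$ have norm at most $300k^2$ and, unless $q_\tau^+=q_\tau^-$, the tested register has absolute value at least $1/4$.

\begin{theorem}[Simulation by a map, Appendix~\ref{app:map}]\label{th:map}
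For every register program there are a rational polynomial map $P$ of some $\R^n$ and a constant $C_1\ge2$ with the following properties. Write $Z=(Z^\circ,o)$ with $o\in\R$. The coordinates of $Z^\circ$ include $\xi$ and $\rho$.
\begin{enumerate}
\item $P$ leaves $\xi$ unchanged. Its last component is $o^D+\rho_\out$, where $D=\deg P\ge3$ is odd. Its other components do not involve $o$.
\item Let $N$ be large, $q\in Q$, $x\in[0,1]$, and let $\rho$ be rational with $\norm\rho\le1$. There is a point $Z^\init$ with $\xi=x$, $o=0$ and registers $\rho$, whose other coordinates are rationals computable in polynomial time from $1^N,q,\rho$, such that the following holds. Suppose
\begin{equation}\label{eq:pseudo}
\norm{Z_0-Z^\init}\le2^{-40N},\qquad\norm{Z_{j+1}-P(Z_j)}\le2^{-40N}4^{-j}.
\end{equation}
Then there are steps $0=j_N<j_{N+1}<\cdots$ with $j_\tau\le C_1\tau^2$ at which, as long as the rounds are safe, the values of $\xi$ and $\rho$ form a noisy run starting in state $q$. During a safe round $\tau$ we have $\norm{Z_j^\circ}\le C_1$, and $\rho$ stays within $16^{-\tau}$ of the segment from $\rho_\tau$ to $A_{q_\tau}(\xi_\tau,\rho_\tau)$.
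\end{enumerate}
\end{theorem}

The conclusions up to a given step use \eqref{eq:pseudo} only up to that step, so the theorem can be applied inside an induction on $j$.

\head{Multiplexing}
Let $m\ge5$ be odd. Identify $\R^m$ with the real trigonometric polynomials of degree at most $(m-1)/2$, and write $z[u]$ for the value of $z$ at $u$. Let $A$ be differentiation, let $c\cdot z=z[0]$, and let $b$ be the Dirichlet kernel $1+2\sum_{l=1}^{(m-1)/2}\cos lu$. In the basis $1,\cos u,\sin u,\dots$ all three have integer entries, and
\[
e^{2\pi A}=I,\qquad\operatorname{tr}A=0,\qquad c\cdot b=m .
\]
The core of our system is the periodically forced equation
\begin{equation}\label{eq:core}
z'=Az+\bigl(\delta\,(c\cdot z)^2+\sigma(t)\,c\cdot z+\tilde\sigma(t)\bigr)\,b .
\end{equation}
By completing the square, it needs one multiplier when $\sigma$ and $\tilde\sigma$ are trigonometric polynomials, since linear oscillators generate such signals.

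\begin{theorem}[Approximation of period maps, Appendix~\ref{app:approx}]\label{th:approx}
Let $\Psi_\theta$ be a finite composition of time-one maps of smooth, complete, possibly time-dependent vector fields on $\R^m$, depending smoothly on $\theta$ in a closed cube $\Theta$. Let $\mathbb B$ be a closed ball, $r\ge1$ and $\eta>0$. Then there are a rational $\delta>0$, an integer $\nu\ge1$, and trigonometric polynomials $\sigma,\tilde\sigma$ of period $2\pi\nu$, whose Fourier coefficients are rational polynomials in $\theta$, such that the time-$2\pi\nu$ map $F_\theta$ of \eqref{eq:core} is defined on $\mathbb B$ and $\norm{F-\Psi}_{C^r(\Theta\times\mathbb B)}\le\eta$.
\end{theorem}

\head{Making the errors vanish}
The error $\eta$ is fixed, whereas \eqref{eq:pseudo} requires errors that tend to zero. To bridge this gap (Appendix~\ref{app:homoclinic}), we approximate a map with a saddle and a homoclinic orbit. An orbit that spends $\ell$ steps near the saddle comes back exponentially close, in $\ell$, to a homoclinic point. At that scale only finitely many Taylor coefficients matter. We choose them so that the magnified return map is $P$, and so that the next stay near the saddle lasts $\ell+1$ steps. Finitely many conditions can be met \emph{exactly} by adjusting $\theta$, and this is where $y^*$ comes from.

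\head{Input and output}
The first few errors slightly distort the input $0.w$, enough to scramble most of its digits. The simulated machine undoes this distortion by solving its own differential equation numerically. When it halts, the coordinate $o$ blows up and the orbit moves to one of two trapping regions, in which the period map has different Jacobians. By Liouville's formula, the average input of the multiplier then reveals the verdict, and a linear filter extracts it (Appendix~\ref{app:main}).

\appendix

\section{Proof of Theorem~\ref{th:map}}\label{app:map}

In this appendix, implied constants depend only on the program, and $o(1)$ refers to $N\to\infty$, uniformly in the step $j$.

\subsection{The map}

Choose a rational polynomial $\rnd$ with $\rnd(q)=q$ and $\rnd'(q)=0$ for all $q\in Q$. Choose $\delta_0\le1/4$ such that $|\rnd(v)-q|\le|v-q|/2$ whenever $|v-q|\le2\delta_0$. Choose a rational polynomial $\sg$ that is within $\delta_0/|Q|$ of the sign function on $1/4\le|v|\le300k^2$. Interpolation in the last variable gives a rational polynomial map $f$ such that, for $q\in Q$,
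\[
f(\xi,\rho,q)=\Bigl(A_q(\xi,\rho),\ \tfrac{q^++q^-}2+\tfrac{q^+-q^-}2\,\sg(\text{register tested by }q)\Bigr).
\]
In a safe round its last component is within $\delta_0/2$ of the next state.

The coordinates of $Z$ are a clock $(h,\zeta,\varphi)$ with $\zeta$ complex, two gates $g_\pm$, a configuration $U=(\rho,\bar q)$, a buffer $\hat U$, and $\xi,o$. The map $P$ is
\begin{align*}
h&\mapsto h-1000h^3, & g_\pm&\mapsto g_\pm\bigl(1+\tfrac18(\pm2\operatorname{Re}\zeta-1)-g_\pm\bigr)+\varphi,\\
\zeta&\mapsto\zeta\,(1+\mathrm ih-h^2/2), & \hat U&\mapsto\hat U+g_+\bigl(f(\xi,U)-\hat U\bigr),\\
\varphi&\mapsto\varphi\,(1-2h), & U&\mapsto U+g_-(\hat U-U)+g_+\bigl(0,\rnd(\bar q)-\bar q\bigr),\\
\xi&\mapsto\xi, & o&\mapsto o^D+\rho_\out,
\end{align*}
where $D\ge3$ is odd and at least the degree of the other components. The point $Z^\init$ has
\[
h=\frac1{6000N},\qquad\zeta=\frac{3-4\mathrm i}5,\qquad\varphi=g_\pm=2^{-18N},\qquad U=\hat U=(\rho,q).
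\]

\subsection{The clock and the gates}

Let $\alpha_j$ be the argument of $\zeta_j$, followed continuously from $\alpha_0\approx2\pi N-0.93$. We claim that
\begin{equation}\label{eq:clock}
500\alpha_j\le1/h_j\le2000\alpha_j,\qquad\alpha_j\le\ln(1/\varphi_j)\le4\alpha_j,\qquad0.99\le|\zeta_j|\le1.01 .
\end{equation}
This holds for $j=0$. As long as it holds, $h$ and $\varphi$ lose less than a tenth of their value at each step. The perturbation allowed by \eqref{eq:pseudo} is therefore $o(1)h_j^3$ and also $o(1)h_j\varphi_j$. Hence $\alpha$, $1/h$ and $\ln(1/\varphi)$ increase by $h_j$, $1000h_j$ and $2h_j$ respectively, up to factors $1+o(1)$. This preserves the first two bounds. The third follows from $|1+\mathrm ih-h^2/2|^2=1+h^4/4$ and $\sum_jh_j^4=O(\int_{\alpha_0}^\infty\alpha^{-3}d\alpha)=o(1)$.

\emph{Round $\tau$} consists of the steps with $2\pi\tau-\pi/2\le\alpha_j<2\pi\tau+3\pi/2$, and $j_\tau$ is its first step. Its \emph{first half} is the part with $\alpha_j<2\pi\tau+\pi/2$. By \eqref{eq:clock}, the round has $O(\tau)$ steps, so $j_\tau=O(\tau^2)$. During the round and just before it, $e^{-26\tau}\le\varphi\le e^{-6\tau}$, and $\alpha$ needs at least $2500\tau$ steps to increase by $1$ and at least $500\tau$ steps to increase by $1/5$.

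By induction, $\varphi/2\le g_\pm\le1/4$ at all steps. Moreover, one step changes a gate as follows:
\[
\begin{array}{ll}
g_\pm\text{ becomes at most }\frac{15}{16}g_\pm+2\varphi&\text{if }\pm\operatorname{Re}\zeta\le1/4,\\[3pt]
g_\pm\text{ becomes at least }\min\bigl(\frac{33}{32}g_\pm,\frac1{32}\bigr)&\text{if }\pm\operatorname{Re}\zeta\ge3/4.
\end{array}
\]
The first rule applies to $g_-$ throughout the first half, and on the arc of length $1/5$ before it. (In round $N$, the gate $g_-$ is small from the start.) The second rule applies to $g_+$ when $|\alpha-2\pi\tau|\le1/2$. It brings $g_+$ up to $1/32$ in at most $900\tau$ steps and keeps it there for at least $1600\tau$ more. So in the first half of round $\tau$,
\begin{equation}\label{eq:gates}
g_-=O(e^{-6\tau}),\qquad\sum g_+\ge24\tau .
\end{equation}
In the second half the same holds with $g_+$ and $g_-$ exchanged. The perturbation at each step of the round is at most $\varphi\le e^{-6\tau}$.

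\subsection{One round}

Assume that round $\tau$ is safe, and that at its start $|\bar q-q_\tau|\le\delta_0$ and $\norm{\hat U}\le300k^2+|Q|+1$. Put $U^+=f(\xi_\tau,\rho_\tau,q_\tau)$.

Consider the first half. By \eqref{eq:gates} and induction on the steps, $\xi$ and $\rho$ move by $O(\tau e^{-6\tau})$ in total, and $\bar q$ stays within $2\delta_0$ of $q_\tau$. The buffer $\hat U$ stays bounded, because each step replaces it by a convex combination with a bounded value of $f$. Let $e_1=|\bar q-q_\tau|$ and $e_2=\norm{\hat U-U^+}$. For some constant $C$, one step turns these into at most
\[
(1-g_+/2)\,e_1+O(e^{-6\tau})\qquad\text{and}\qquad(1-g_+)\,e_2+Cg_+e_1+O(\tau e^{-6\tau}).
\]
So $e_2+4Ce_1$ is multiplied by at most $1-g_+/4$, up to an error $O(\tau e^{-6\tau})$. By \eqref{eq:gates}, $\hat U=U^++O(\tau^2e^{-6\tau})$ at the end of the first half.

In the second half $g_+=O(e^{-6\tau})$, so $\hat U$ remains $U^++O(\tau^2e^{-6\tau})$. Each step multiplies $U-U^+$ by $1-g_-$, up to an error $O(\tau^2e^{-6\tau})$. Hence $U$ moves along the segment towards $U^+$ and ends at $U^+$, up to $O(\tau^3e^{-6\tau})$. For large $N$ this error is less than both $16^{-\tau}$ and $\delta_0/2$. The assumptions on $\bar q$ and $\hat U$ therefore hold at the start of the next round, and the theorem follows.\qed

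\section{Proof of Theorem~\ref{th:approx}}\label{app:approx}

\subsection{Attainable maps}

Put $z=e^{tA}x$, so that $z=x$ at the multiples of $2\pi$. With $b_t[u]=b[u-t]$, equation \eqref{eq:core} becomes
\[
x'=\bigl(\delta\,x[t]^2+\sigma(t)\,x[t]+\tilde\sigma(t)\bigr)\,b_t .
\]
For now, allow $\sigma$ and $\tilde\sigma$ to be finite sums of terms $a(\theta)\sigma_0(t)$, with $a$ smooth and $\sigma_0$ integrable.

Call a smooth map of $(\theta,x)$, defined on an open set, \emph{attainable} if the following holds for every compact subset, every $r$ and every $\eta$. For \emph{all} sufficiently small $\delta>0$, there are $\nu$ and controls on $[0,2\pi\nu]$ whose time-$2\pi\nu$ map is $\eta$-close to the given map in $C^r$ on that subset. Controls for the same $\delta$ can be concatenated. So attainable maps are closed under composition, and under limits in $C^\infty$ on compact sets.

We use the convergence of Euler's method: if $\Psi_h=\id+hv+o(h)$ in every $C^r$ norm on compact sets, then $\Psi_h^{\lfloor t/h\rfloor}$ tends to the time-$t$ flow of $v$, in the same sense, wherever this flow exists. (For the derivatives, apply the usual statement to the induced maps on jets.)

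Let $\Lie$ be the set of smooth fields $v(\theta,x)$ whose local flow is attainable at all positive and negative times. Applying Euler's method to products and to commutators of flows shows that $\Lie$ is a Lie algebra. It is closed under $C^\infty$ limits on compact sets. We show that it contains every smooth field.

\subsection{Affine fields}

Use one period, and let one of the controls be $a(\theta)$ times a narrow pulse at time $t$. Letting first $\delta$ and then the width of the pulse tend to zero, we find that $\Lie$ contains $a(\theta)\,x[t]\,b_t$ and $a(\theta)\,b_t$.

Take as coordinates the values $x_j=x[2\pi j/m]$. Recall that $b[u]=\sin(mu/2)/\sin(u/2)$. The times $t=2\pi j/m$ give
\begin{equation}\label{eq:diag}
a(\theta)\,x_j\partial_j\in\Lie,\qquad a(\theta)\,\partial_j\in\Lie .
\end{equation}
Call $\beta-e_l$ the \emph{weight} of the monomial field $x^\beta\partial_l$. Such a field is an eigenvector for the bracket with $x_j\partial_j$, and the eigenvalue is the $j$th entry of its weight. So when $\Lie$ contains a polynomial field, it contains its component of each weight.

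For $t=\pi/m$, the field $x[t]\,b_t$ equals $\frac1m\sum_{j,l}v_jv_l\,x_j\partial_l$, where $v_j=b[(2j-1)\pi/m]\ne0$. Its components give every $x_j\partial_l$ with $j\ne l$. Thus $\Lie$ contains all affine fields. In particular, all linear maps of positive determinant are attainable, $\Lie$ is invariant under them, and the remark on weights holds in any linear coordinates.

\subsection{Nonlinear fields}

With zero controls, the map over one period is $\id+2\pi\delta E+O(\delta^2)$, where
\[
E(x)=\frac1{2\pi}\int_0^{2\pi}x[t]^2\,b_t\,dt
\]
is the trigonometric polynomial $x^2$ truncated to degree $(m-1)/2$. Waiting $\lfloor t/2\pi\delta\rfloor$ periods shows that the flow of $E$ is attainable at positive times.

To reverse time, consider the diagonal matrices with entries $\pm1$ and determinant $1$. Such a matrix multiplies a quadratic monomial field by a product of one or three of its entries. Since $m\ge5$, the sum of the conjugates of $E$ under this group is zero. So $-E$ is a sum of conjugates of $E$, and $E\in\Lie$.

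Now use Fourier coordinates, $x=x_0+x_1\cos u+x_2\sin u+\cdots$. Two of the weight components of $E$ are
\[
\tfrac12x_1^2\partial_0\qquad\text{and}\qquad x_0^2\partial_0+2x_0\sum_{l\ge1}x_l\partial_l .
\]
By linear invariance, the first gives every $x_j^2\partial_l$ with $j\ne l$. Subtract from the second the brackets $[x_l\partial_0,\,x_0^2\partial_l]=2x_0x_l\partial_l-x_0^2\partial_0$, for $l\ge1$. What remains is $m\,x_0^2\partial_0$. Hence $\Lie$ contains all $x_j^2\partial_j$ and all $x_jx_l\partial_l$.

Let $g$ be a monomial not involving $x_0$, and let $l\ne0$. Then
\begin{align*}
[x_0^2\partial_0,\ x_0^nx_1^a\partial_1]&=n\,x_0^{n+1}x_1^a\partial_1\qquad(a=0,1),\\
[x_0^n\partial_1,\ x_1\partial_0]&=x_0^n\partial_0-n\,x_0^{n-1}x_1\partial_1,\\
[x_lx_0\partial_0,\ x_0^ng\,\partial_0]&=(n-1)\,x_lx_0^ng\,\partial_0 .
\end{align*}
These give, in turn, all $x_0^nx_1^a\partial_1$, all $x_0^n\partial_0$, and all $x_0^ng\,\partial_0$ with $n\ge2$. Brackets with $\partial_0$ give the cases $n<2$. By symmetry, $\Lie$ contains every polynomial field.

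Return to the coordinates of \eqref{eq:diag}. Bracketing a monomial field of nonzero weight with a suitable $a(\theta)x_j\partial_j$ multiplies it by $a(\theta)$, up to a nonzero constant. The fields of weight zero are covered by \eqref{eq:diag} itself. So $\Lie$ contains every polynomial field with coefficients smooth in $\theta$, and by density every smooth field.

A time-dependent flow is a limit of compositions of autonomous flows, so $\Psi_\theta$ is attainable. Fix a rational $\delta$, an integer $\nu$ and controls that achieve accuracy $\eta/2$. The resulting map depends continuously, in $C^r$, on the factors $a\in C^r(\Theta)$ and $\sigma_0\in L^1[0,2\pi\nu]$. We may therefore replace them by rational polynomials and by rational trigonometric polynomials.\qed

\section{A period map with vanishing errors}\label{app:homoclinic}

Fix $P,n,D,C_1$ as in Theorem~\ref{th:map}. Let $L\ge2$ be an integer such that $P$ is $(L-1)$-Lipschitz on $\norm Z\le C_1+3$. Put
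\[
B=4L,\qquad\lambda=B^{D-1},\qquad r=2D(D+1),\qquad m=2n+3 .
\]

\subsection{The model map}

Write points of $\R^m$ as $z=(V,W,\omega)$, with $V=(X,s)\in\R^n\times\R$, $W\in\R^{n+1}$ and $\omega\in\R$. Split $X=(X^\circ,X_o)$ in the same way as $Z$, and let $e$ be the first basis vector of $\R^n$, so that $e_o=0$. For a small rational $\mu>0$, to be chosen below, put
\[
\Lambda_V(X,s)=(\lambda X,\,s/B),\qquad\Lambda(V,W,\omega)=(\Lambda_VV,\,\mu W,\,\mu\omega).
\]
Since $\deg P=D$, the following map is polynomial:
\[
J(X,s)=\Bigl((s/B)^{D-1}e+(s/B)^DP\bigl((X-e)/s\bigr),\ 1\Bigr).
\]
Its $X_o$-component is $B^{-D}\bigl(X_o^D+s^{D-1}(X-e)_\out\bigr)$, and its other components do not involve $X_o$.

Choose a bounded smooth map $f:\R^{n+1}\to\R^{n+1}$ such that
\begin{itemize}
\item $f=\Lambda_V$ on $\{\norm{X^\circ}\le\frac12,\ |X_o|\le B^2+1,\ |s|\le2\}$;
\item $f=J$ on $\{\norm{(X-e)^\circ}\le\frac14,\ |X_o|\le B^2+1,\ |s|\le\frac14\}$;
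\item $\pm f_o\ge2B^2$ whenever $\pm X_o\ge B^2-1$.
\end{itemize}
The two boxes are disjoint, and on them $\Lambda_V$ and $J$ satisfy the third condition strictly. So a partition of unity provides $f$. Choose also a smooth $\vartheta:\R\to[-1,1]$ that vanishes on $[-B^2-1,B^2+1]$ and satisfies $\vartheta(v)=\pm1$ for $\pm v\ge B^2+2$. The \emph{model map} is
\[
F^0(V,W,\omega)=\Bigl(f(V+W)-\Lambda_VW,\ \ \mu\bigl(V+2W-\Lambda_V^{-1}f(V+W)\bigr),\ \ \mu e^{\vartheta(X_o)}\omega\Bigr).
\]
It is the composition of three maps: first $\omega\mapsto e^{\vartheta(X_o)}\omega$; then the shear
\[
(V,W)\mapsto\bigl(V+g(V+W),\,W-g(V+W)\bigr),\qquad g=\Lambda_V^{-1}f-\id;
\]
and finally $\Lambda$. Each is the time-one map of a complete smooth field. The shear preserves volume, so
\begin{equation}\label{eq:det}
\ln\det DF^0=\ln\det\Lambda+\vartheta(X_o).
\end{equation}

Define
\begin{align*}
K&=\{\norm V\le\sup\norm f+1,\ \norm W\le1/(10\lambda),\ |\omega|\le1\},\\
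K_0&=\{z\in K:\ \norm{X^\circ}\le\tfrac13,\ |X_o|\le B^2,\ |s|\le\tfrac32\}.
\end{align*}
Take $\mu\le B^{-D-2}$ small enough that $F^0$ maps $K$ into its interior. Then $F^0=\Lambda$ on a neighbourhood of $K_0$. The point $z_*=(e,0,0,0)$ is homoclinic. Indeed $\Lambda^{-j}z_*\in K_0$ for $j\ge1$, while $z_*'=F^0(z_*)$ lies in $K_0$ and has $X=0$. Fix a closed ball $\mathbb B$ containing $K$ in its interior.

\subsection{Linearization}

\begin{lemma}\label{lem:sternberg}
For every $r'\ge1$ there are $R>r'+1$ and $\eta_0,C>0$ with the following property. Let $f_\theta$ be a smooth family of maps supported in $\mathbb B$, whose derivatives in $z$ of order less than $R$ vanish at $0$. Suppose that $f$ has norm $\eta\le\eta_0$ in $C^{R+r'+1}$, jointly in $(\theta,z)$. Then there are maps $H_\theta$ of $\R^m$, jointly $C^{r'}$, such that
\[
(\Lambda+f_\theta)\circ H_\theta=H_\theta\circ\Lambda,\qquad\norm{H-\id}_{C^{r'}(\Theta\times\mathbb B)}\le C\eta,
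\]
and the derivatives in $z$ of $H_\theta-\id$ of order at most $r'$ vanish at $0$.
\end{lemma}

\begin{proof}
Write $z=(z^u,z^s)$ with $z^u=X$, and use Euclidean norms. The map $\Lambda$ expands $z^u$ and contracts $z^s$, both by a factor of at least $2$. Using a cutoff that is homogeneous of degree $0$, split $f=f_1+f_2$, with $f_1$ supported in $\{|z^s|\le2|z^u|\}$ and $f_2$ in $\{|z^u|\le2|z^s|\}$. The derivatives of $f_1$ and $f_2$ of order at most $r'+1$ are $O(\eta|z|^{R-r'-1})$.

Put $F_1=\Lambda+f_1$ and $F_2=\Lambda+f$. For small $\eta_0$ these are diffeomorphisms. By the chain rule, the derivatives of orders $1$ to $r'+1$ of $\Lambda^{\pm j}$, $F_1^{\pm j}$ and $F_2^{\pm j}$ are $O(C_0^j)$. Here $C_0$ depends only on $\Lambda$ and $r'$, because $\eta_0$ is chosen after $R$. We claim that
\[
H_1=\lim_jF_1^j\Lambda^{-j}\qquad\text{and}\qquad H_2=\lim_jF_2^{-j}F_1^j
\]
exist in $C^{r'}$ on bounded sets.

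Two consecutive terms of the first sequence differ only through $f_1(\Lambda^{-j-1}z)$. If $\Lambda^{-j-1}z$ lies in the cone supporting $f_1$, then its norm is $O(2^{-j}|z|)$.

Two consecutive terms of the second sequence differ only through $f_2(F_1^jz)$. The cone $\{|z^u|>2|z^s|\}$ is forward invariant under $F_1$. Outside it, $F_1$ multiplies $|z^s|$ by at most $3/4$. So if $F_1^jz$ lies in the cone supporting $f_2$, then so do the earlier iterates, and $|F_1^jz|\le3(3/4)^j|z|$.

In both cases the difference of consecutive terms is $O\bigl(\eta\,C_2^j(3/4)^{(R-r'-1)j}\bigr)$ in $C^{r'}$, where $C_2$ does not depend on $R$. For large $R$ these bounds have sum $O(\eta)$, which proves the claim. Each difference also vanishes at $0$ to order greater than $r'$. Finally, $F_1H_1=H_1\Lambda$ and $F_2H_2=H_2F_1$, so $H=H_2H_1$ has all the required properties.
\end{proof}

\subsection{Exact tuning}

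\begin{theorem}\label{th:tuning}
For every sufficiently large $r'$ and every small $\eta>0$ there is an equation \eqref{eq:core} with the following properties. The number $\delta$ is rational, and $\sigma,\tilde\sigma$ are trigonometric polynomials of period $2\pi\nu$ with coefficients in $\Rpoly$. The period map $F$ satisfies $\norm{F-F^0}_{C^1(\mathbb B)}\le\eta$. There is a $C^{r'}$ map $H$, with $\norm{H-\id}_{C^1(\mathbb B)}\le\eta$ and agreeing with the identity to order $r'$ at $0$, such that $G=H^{-1}FH$ satisfies:
\begin{enumerate}
\item $G=\Lambda$ on $K_0$;
\item $\norm{G-F^0}_{C^r(K)}\le\eta$, and the derivatives of $G-F^0$ of order less than $r$ vanish at $z_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $r'>r$, and take $R$ from Lemma~\ref{lem:sternberg}. Choose smooth cutoffs $\chi,\chi_0,\chi_1$ supported in $\mathbb B$ as follows. We require $\chi=1$ near $K_0$, and $\chi_0=1$ on the support of $\chi$, and $F^0=\Lambda$ on the support of $\chi_0$. We require $\chi_1=1$ near $z_*$, with support disjoint from that of $\chi_0$.

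\emph{The family.} Let $\theta=(\theta^0,\theta^1)$ be a pair of polynomial maps of $\R^m$, of degrees less than $R$ and less than $r$, identified with their vectors of coefficients. Put
\[
F^0_\theta(z)=F^0(z)+\chi_0(z)\,\theta^0(z)+\chi_1(z)\,\theta^1(z-z_*).
\]
For $\theta$ in a small cube $\Theta$ centred at $0$, the path $\tau\mapsto(F^0)^{-1}F^0_{\tau\theta}$, $0\le\tau\le1$, is an isotopy with compact support. So Theorem~\ref{th:approx} applies to $F^0_\theta$. It gives period maps $F_\theta$ within $\eta'$ of $F^0_\theta$ in $C^{2R+r'+1}(\Theta\times\mathbb B)$, where $\eta'$ is as small as we wish.

\emph{The equations.} Let $T^0(\theta)$ be the Taylor polynomial of degree less than $R$ of $F_\theta-\Lambda$ at $0$. Put
\[
f_\theta=\chi\cdot\bigl(F_\theta-\Lambda-T^0(\theta)\bigr).
\]
This family satisfies the hypotheses of Lemma~\ref{lem:sternberg}, with norm $O(\eta')$; let $H_\theta$ be the conjugacy. Let $T^1(\theta)$ be the Taylor polynomial of degree less than $r$ of $F_\theta H_\theta-H_\theta F^0$ at $z_*$, in the variable $z-z_*$.

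If $F_\theta$ were equal to $F^0_\theta$, we would have $f_\theta=0$, $H_\theta=\id$ and $T(\theta):=(T^0(\theta),T^1(\theta))=\theta$. Hence $T-\id$ is $O(\eta')$ in $C^1(\Theta)$. For small $\eta'$, the map $\theta\mapsto\theta-T(\theta)$ is a $\frac12$-contraction of $\Theta$ into its interior. Its fixed point satisfies $T(\theta^*)=0$ and $\theta^*=O(\eta')$.

Take $F=F_{\theta^*}$ and $H=H_{\theta^*}$. Since $T^0(\theta^*)=0$, we have $F=\Lambda+f_{\theta^*}$ near $K_0$, which gives~(1). The equation $T^1(\theta^*)=0$ gives the vanishing in~(2). All the norm bounds hold when $\eta'$ is small.

\emph{Computability.} It remains to show that the coordinates of $\theta^*$ lie in $\Rpoly$. By iterating the contraction, it is enough to compute $T(\theta)$ to $i$ digits in time polynomial in $i$. Derivatives of $F_\theta$ of fixed order solve polynomial variational equations over a fixed time, so Theorem~\ref{th:solve} computes them. This gives $T^0$.

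For $T^1$ we also need the derivatives of $H_\theta$ of order less than $r$ at $z_*$ and at $z_*'$. With $\hat F=\Lambda+f_\theta$, we have for every $j$
\[
H_\theta=\hat F^jH_\theta\Lambda^{-j}=\hat F^{-j}H_\theta\Lambda^j .
\]
The points $\Lambda^{-j}z_*$ and $\Lambda^jz_*'$ have norm $O(2^{-j})$. There the derivatives of $H_\theta-\id$ of order less than $r$ are $O(2^{-(r'-r)j})$. The outer maps amplify this by $O(C^j)$, where $C$ depends only on $\Lambda$ and $r$. So for large $r'$, the required derivatives are within $O(2^{-j})$ of those of $\hat F^j\Lambda^{-j}$ at $z_*$ and of $\hat F^{-j}\Lambda^j$ at $z_*'$.

By the same estimate, evaluating these compositions uses $\hat F$ only near $H_\theta(K_0)$. There $\chi=1$, so $\hat F=F_\theta-T^0(\theta)$ is computable in polynomial time. So is its inverse, by iterating the contraction $z\mapsto\Lambda^{-1}(z'-f_\theta(z))$. We need $j=O(i)$ compositions, each of which loses $O(1)$ digits.
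\end{proof}

We now fix $r'\ge3D+5$ and a small $\eta$. The smallness conditions on $\eta$ used below depend only on $F^0$. In particular $G(K)\subseteq K$.

\subsection{Returns and exits}

For $\eps=B^{-\ell}$, magnify a neighbourhood of $z_*$ by the affine chart
\[
z_\ell(\bZ)=\bigl(e+\eps Z,\ \eps+\eps^3S,\ \eps^{D+1}U\bigr),\qquad\bZ=(Z,S,U),
\]
whose three blocks are $X$, $s$ and $(W,\omega)$. Call $\bZ$ \emph{tame} if $Z^\circ$, $S$ and $U$ have norm at most $C_1+3$. In the next three lemmas $\ell$ is large, and implied constants do not depend on $\ell$.

\begin{lemma}[Return]\label{lem:return}
Let $\bZ$ be tame, and suppose that $z=z_\ell(\bZ)$ has $|X_o|\le\eps^{1/(2D)}$. Then
\[
\Lambda^{\ell+1}G(z)=z_{\ell+1}\bigl((P(Z),0,0)+E_\ell(\bZ)\bigr),\qquad E_\ell(\bZ)=O(\eps).
\]
On $\norm\bZ\le C_1+3$, the map $E_\ell$ is $O(\eps)$-Lipschitz. The $G$-orbit of $G(z)$ follows $\Lambda$ for these $\ell+1$ steps, or until $|X_o|>B^2$ if that happens first.
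\end{lemma}

\begin{proof}
Put $\eps'=\eps/B$. By Theorem~\ref{th:tuning}(2), $G(z)-F^0(z)=O(\eps^{r/(2D)})=O(\eps^{D+1})$. Since $W=O(\eps^{D+1})$, the $V$-part of $G(z)$ is $J(V)+O(\eps^{D+1})$. Now $s=\eps(1+\eps^2S)$, and the only term of $J$ that contains $X_o$ does not contain $s$. Therefore $G(z)$ has
\[
X=\eps'^{\,D-1}e+\eps'^{\,D}P(Z)+O(\eps^{D+1}),\qquad s=1+O(\eps^{D+1}),\qquad(W,\omega)=O(1).
\]
The map $\Lambda^{\ell+1}$ multiplies these blocks by $\eps'^{\,1-D}$, by $\eps'$, and by $\mu^{\ell+1}\le\eps'^{\,D+2}$. This gives the formula. For bounded $\bZ$, the three remainders obey the same bounds after differentiation in $\bZ$, which gives the Lipschitz estimate.

Before the last of the $\ell+1$ steps we have $\norm{X^\circ}\le2/\lambda\le1/3$ and $|s|\le3/2$. So the orbit stays in $K_0$ as long as $|X_o|\le B^2$.
\end{proof}

\begin{lemma}[Exit]\label{lem:exit}
\begin{enumerate}
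\item If $z\in K$ has $\pm X_o\ge B^2$, then all its later $G$-iterates have $\pm X_o\ge B^2+3$.
\item Let $\bZ$ be tame, and suppose that $z=z_\ell(\bZ)$ has $\eps^{1/(2D)}<\pm X_o\le B^2$. Then the $G$-orbit of $z$ leaves $\{|X_o|\le B^2\}$ within $O(\ell)$ steps, and it does so with $\pm X_o>B^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the third condition on $f$ shows that $G(z)$ has $\pm X_o\ge2B^2-\frac1{10}-\eta\ge B^2+3$.

For (2), let $v$ be the $X_o$-coordinate of $z$, so that $\norm{z-z_*}=|v|$. The $V$-part of $G(z)$ is $J(V)+O(\eps)+O(\eta|v|^r)$. We have $\eps\le\eps^{1/2}|v|^D$ and $|v|\le B^2$. Hence $G(z)$ has
\[
X^\circ=O(\eps^{1/2}+\eta)\,|v|^D,\qquad X_o=B^{-D}v^D+O(\eps^{1/2}+\eta)\,|v|^D,\qquad|s|\le3/2 .
\]
For small $\eta$ and large $\ell$, this gives $\pm X_o\ge B^{-D}\eps^{1/2}/2$ and $\norm{X^\circ}\le|X_o|/(3B^2)$. The map $\Lambda$ preserves the last inequality. So the orbit stays in $K_0$, where $X_o$ is multiplied by $\lambda$ at each step, until $\pm X_o>B^2$.
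\end{proof}

Halfway through a stay near the saddle, the unknown conjugacy $H$ is negligible.

\begin{lemma}[Halfway points]\label{lem:half}
On points of norm $O(\eps^{1/2})$, composing $z_\ell^{-1}\Lambda^{\lfloor\ell/2\rfloor}$ on the right with $H$ or $H^{-1}$ changes it by $O(\eps)$ in $C^1$.
\end{lemma}

\begin{proof}
At such points, $H^{\pm1}-\id$ and its derivative are $O(\eps^{(r'-1)/2})=O(\eps^{3D/2+2})$. The linear part of $z_\ell^{-1}\Lambda^{\lfloor\ell/2\rfloor}$ has norm $O(\eps^{-3D/2-1})$.
\end{proof}

\section{Proof of Theorem~\ref{th:universal}}\label{app:main}

\subsection{The program and the initial condition}

We use one fixed register program. Its registers are two stacks, $\rho_\probe$ and $\rho_\out$. A stack holding $a_1\dots a_h\in\{\pm1\}^h$, top first, is stored as $3\sum_ia_i4^{-i}$. Pushing $a$ is the map $v\mapsto(v+3a)/4$, and popping it is $v\mapsto4v-3a$. If the stack is not empty, the stored value has sign $a_1$ and absolute value in $[1/2,1]$.

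The program is a universal two-stack machine that never reads an empty stack and makes at most one push per round. It starts with a self-delimiting code $\mathsf e$, of length $N$, on its first stack and with all other registers zero. It executes the Turing machine with code $\mathsf e$ on the input $\mathsf e$, with polynomial overhead. That machine may issue the following commands:
\begin{itemize}
\item set $\rho_\probe$ to $\xi$, to $2\rho_\probe$, or to $2\rho_\probe-1$;
\item ask for the sign of $\rho_\probe$;
\item set $\rho_\out$ to $2$ or to $-2$, after which the program idles forever.
\end{itemize}

In a noisy run from round $N$, the stacks have height at most $\tau$ at round $\tau$. An error made in round $\tau$ is therefore amplified by at most $4^{\tau+1}$. The total error in a stack is at most $4^N2^{-40N}+\sum_{\tau\ge N}4^{\tau+1}16^{-\tau}<1/4$. So all tests on the stacks are safe and give the right answer.

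Apply Theorem~\ref{th:map} to this program, and then Theorem~\ref{th:tuning}. This fixes equation \eqref{eq:core} once and for all. From now on, implied constants are independent of $\mathsf e$, $N$ and $w$. We take $N$ large by padding the code $\mathsf e$, which is described below.

Put $\ell_j=20N+j$ and $\eps_j=B^{-\ell_j}$, so that $\eps_j\le2^{-60N}4^{-j}$. For $x\in[0,1]$, start \eqref{eq:core} at
\begin{equation}\label{eq:start}
z(0)=\Lambda^{-\lfloor\ell_0/2\rfloor}\,z_{\ell_0}(Z^\init,0,0).
\end{equation}
This point is a rational affine function of $x$, and its norm is $O(\eps_0^{1/2})$. At the multiples of the period, the solution is the image under $H$ of the $G$-orbit of $H^{-1}z(0)$. That orbit stays in $K$, so $z(t)$ exists for all $t\ge0$ and is bounded by a constant.

By Lemma~\ref{lem:half}, the $G$-orbit reaches $z_{\ell_0}(\bZ_0)$ after $\lfloor\ell_0/2\rfloor$ steps, where $\bZ_0=(Z^\init,0,0)+O(\eps_0)$ in $C^1$ as a function of $x$. As long as Lemma~\ref{lem:return} applies and $|X_o|\le B^2$, the orbit then visits points $z_{\ell_j}(\bZ_j)$. The $j$th visit occurs at period
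\[
n_j=\lfloor\ell_0/2\rfloor+\sum_{i=1}^j(\ell_i+1),
\]
and
\begin{equation}\label{eq:rec}
\bZ_{j+1}=(P(Z_j),0,0)+E_{\ell_j}(\bZ_j).
\end{equation}
In particular, the sequence $Z_j$ satisfies \eqref{eq:pseudo}.

Suppose that all rounds so far are safe and that no output command has been issued. Then $\norm{Z_j^\circ}\le C_1$ and $|\rho_\out|\le1/10$. By induction $|o_j|\le1/4$, so $\norm{\bZ_j}\le C_1$ and the next return takes place. It remains to write a code $\mathsf e$ that recovers $w$ while using the probe safely.

\subsection{Reading the input}

Let $x=0.w$, and let $\xi(j)$ be the $\xi$-coordinate of $\bZ_j$. It differs from $x$ by the accumulated errors. The machine can predict this difference accurately enough from the letters it already knows.

\begin{lemma}\label{lem:correct}
Let $1\le i\le|w|+1$, let $x'=0.w_1\dots w_{i-1}$, and let $I=O(i)$ be the largest integer with $L^I\le k^{i-1}$. From $\mathsf e$ and $w_1\dots w_{i-1}$ one can compute, in time polynomial in $N+i$, a rational $c_i$ with the following property. If $j\ge I$ and $\bZ_0,\dots,\bZ_j$ have norm at most $C_1$, then $c_i=O(\eps_0)$ and
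\[
\xi(j)=x+c_i+O(\eps_0k^{-i}).
\]
\end{lemma}

\begin{proof}
Use primes for the solution with the same code and with input $x'$. We have $|x-x'|\le k^{1-i}$. The right-hand side of \eqref{eq:rec} is $L$-Lipschitz on the ball of radius $C_1+3$. By induction, for $l\le I$ the point $\bZ'_l$ is defined and
\[
\norm{\bZ_l-\bZ'_l}\le2L^l|x-x'|\le2 .
\]
The map $P$ leaves $\xi$ unchanged, and $E_{\ell_l}$ is $O(\eps_l)$-Lipschitz. Since $B=4L$,
\[
\bigl|(\xi(I)-x)-(\xi'(I)-x')\bigr|=O\Bigl(\eps_0+\sum_{l<I}\eps_lL^l\Bigr)\,|x-x'|=O(\eps_0k^{-i}).
\]
For $j\ge I$ we also have $\xi(j)-\xi(I)=O(\eps_I)$, and $\eps_I\le\eps_0L^{-I}=O(\eps_0k^{-i})$.

It is therefore enough to compute $\xi'(I)-x'$, which is $O(\eps_0)$, with error $O(\eps_I)$. The point \eqref{eq:start} for $x'$ is known from $\mathsf e$ and $x'$. By Theorem~\ref{th:solve}, we can compute the solution of \eqref{eq:core} from this point, at period $n_I-\lfloor\ell_I/2\rfloor$, to any polynomial number of digits. The state at that period has norm $O(\eps_I^{1/2})$. By Lemma~\ref{lem:half}, applying $z_{\ell_I}^{-1}\Lambda^{\lfloor\ell_I/2\rfloor}$ to it gives $\bZ'_I$ with error $O(\eps_I)$.
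\end{proof}

There is no circularity here. The equation was fixed before $\mathsf e$, so $\mathsf e$ can contain its rational data and an algorithm for $\theta^*$. The machine receives the string $\mathsf e$ itself as input.

Suppose that $w_1\dots w_{i-1}$ is known, and put $w_i=0$ if the word has ended. The number $k^i(x-x')$ lies in $[w_i,\ w_i+1-\frac1{k-1}]$. So for each $a\in\Gamma$ the quantity
\[
\Delta=k^i(x-x')-a+\frac1{2k}
\]
satisfies $\frac1{2k}\le|\Delta|\le k$, and it is positive exactly when $w_i\ge a$.

To find the sign of $\Delta$, the machine chooses $n'$ with $100k^{i+1}\le2^{n'}<200k^{i+1}$. It computes the first $n'$ binary digits $0.d_1\dots d_{n'}$ of the threshold
\[
x'+c_i+\bigl(a-\tfrac1{2k}\bigr)k^{-i}\in(0,1).
\]
(It computes $c_i$ after first idling for $n'+I$ rounds, so that Lemma~\ref{lem:correct} applies from then on.) It sets $\rho_\probe$ to $\xi$, and then replaces $\rho_\probe$ by $2\rho_\probe-d_l$ for $l=1,\dots,n'$.

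The noise contributes at most $2^{n'}\sum_{\tau\ge N+n'}16^{-\tau}$ to the probe, which is negligible. By Lemma~\ref{lem:correct}, the final value is therefore within $2$ of $2^{n'}k^{-i}\Delta$. The latter has absolute value between $50$ and $200k^2$. All intermediate values have absolute value at most $200k^2+4$. So these rounds are safe, and the test returns the sign of $\Delta$.

Trying every $a\in\Gamma$ determines $w_i$, or detects the end of the word. The code $\mathsf e$ reads $w$ in this way and then runs $\mathcal M$ on it. It sets $\rho_\out$ to $2$ if $\mathcal M$ accepts and to $-2$ if $\mathcal M$ rejects. By induction on the rounds, every round is safe.

\subsection{Halting}

If $\mathcal M$ does not halt, the returns go on forever and the $G$-orbit always has $|X_o|\le B^2$.

Suppose that $\mathcal M$ accepts in $T$ steps; rejection is symmetric. The output command is executed in a round $\tau$ that is polynomial in $|w|+T$. As long as the returns continue, $\bZ_j$ is tame and $\rho_\out\ge-1/10$, so $o_j\ge-1/4$. From step $j_{\tau+1}=O(\tau^2)$ on, we have $\rho_\out\ge3/2$. Hence $o_j\ge1.4$ one step later, and $o_{j+1}\ge o_j^D$ from then on.

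This growth is doubly exponential, while $1/\eps_j$ grows only exponentially. So at some step $j=O(\tau^2)$, either $X_o$ exceeds $B^2$ in the course of a return, or the return ends with $\eps_j^{1/(2D)}<X_o\le B^2$. The sign is positive because $o_j\ge-1/4$. By Lemma~\ref{lem:exit}, there is a period $n_*$, polynomial in $|w|+T$, such that the $G$-orbit satisfies
\begin{equation}\label{eq:exit}
|X_o|\le B^2\quad\text{before period }n_*,\qquad X_o\ge B^2+3\quad\text{after period }n_* .
\end{equation}

\subsection{The output and the complete system}

Put
\[
g=c\cdot z+\frac{\sigma}{2\delta},\qquad\sigma_1=\tilde\sigma-\frac{\sigma^2}{4\delta}.
\]
Then \eqref{eq:core} reads $z'=Az+(\delta g^2+\sigma_1)\,b$. Since $\operatorname{tr}A=0$ and $c\cdot b=m$, its divergence is $2m\delta g$. By Liouville's formula, the integral of $2m\delta g$ over a period equals $\ln\det DF$ at the state where the period starts. By \eqref{eq:det} and Theorem~\ref{th:tuning}, this is $\ln\det\Lambda+\vartheta(X_o)+O(\eta)$, where $X_o$ is taken on the $G$-orbit.

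So there are rationals $a_1,a_2$ such that the mean of $\bar g=a_1g+a_2$ over each period is within $1/4$ of $4\vartheta(X_o)$. Add the linear filter
\[
y_2'=\kappa_2(\bar g-y_2),\qquad y_1'=\kappa_1(y_2-y_1),\qquad y_1(0)=y_2(0)=0,
\]
with small rationals $\kappa_1,\kappa_2>0$. The difference between $\bar g$ and its mean on each period has a bounded primitive. Integrating by parts, we see that replacing $\bar g$ by these means changes $y_2$ by $O(\kappa_2)$. Choose $\kappa_2$ so that this change is at most $1/4$. Then $|y_1|,|y_2|\le5$ at all times.

If $\mathcal M$ does not halt, then $|y_2|\le1/2$ forever, and hence $|y_1|\le1/2$ forever.

If $\mathcal M$ accepts, put $t_*=2\pi\nu n_*$. By \eqref{eq:exit}, we have $|y_1|,|y_2|\le1/2$ until $t_*$, and $y_2\ge2$ after $t_*+t_1$, where $t_1$ is a constant. Choose $\kappa_1\le1/(30t_1)$. Then $|y_1|<1$ until $t_*+t_1$. After that time, $y_1'\ge\kappa_1$ whenever $y_1\le1$. So $y_1$ reaches $1$ within a further time $2/\kappa_1$ and never falls below $1$ again. Rejection is symmetric.

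It remains to make the system autonomous. Each Fourier mode of $\sigma/(2\delta)$ and of $\sigma_1$ is generated by a linear oscillator with rational frequency. Each constant term is stored in a variable with derivative zero. The initial values of these variables lie in $\Rpoly$ and do not depend on $\mathcal M$; they form the vector $y^*$. Add one more oscillator, $(2\cos t,2\sin t)$, whose speed in the maximum norm is at least $1$.

Now $g$ is a rational linear form $\gamma\cdot y$ in the variables, and $\delta g^2b$ is the only nonlinear term. The system therefore has the form \eqref{eq:main}, and \eqref{eq:start} supplies $u$ and $v$. All the variables are bounded by a constant, and so is the speed. This gives $t\le\len_y(0,t)\le Ct$ and completes the proof.\qed

\end{document}
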